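\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kx}{k[\mathbf{x}]}
\newcommand{\Alt}{\operatorname{Alt}}

\title{A short proof of the Cohen-Macaulay criterion for permutation invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blum-Smith and Marques showed that a permutation group has Cohen-Macaulay invariants over every field exactly when transpositions, double transpositions, and 3-cycles generate it. We give a short, self-contained proof. Both directions come from one formula, which expresses the local cohomology of the invariant ring through quotients of $\RR^n$ by stabilizers. The ``if'' direction then needs three elementary lemmas on permutations, and the ``only-if'' direction needs one covering space. No classification of groups, orbifold theory, Stanley-Reisner theory, or henselization is used.
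\end{abstract}

\maketitle

\section{Introduction}

Let a group $G\subset S_n$ permute the variables of $\kx=k[x_1,\dots,x_n]$, where $k$ is a field. By the Hochster-Eagon theorem \cite{HE}, the invariant ring $\kx^G$ is Cohen-Macaulay if $|G|$ is invertible in $k$. In the remaining characteristics the answer depends on the group. The early results included the following.
\begin{itemize}
\item Reiner \cite{Re} proved Cohen-Macaulayness in all characteristics for alternating groups and for the diagonal $S_m\subset S_{2m}$. Hersh \cite{He,He2} added $S_2\wr S_m\subset S_{2m}$.
\item Kemper \cite{K99} proved that a $p$-group with Cohen-Macaulay invariants in characteristic $p$ is generated by elements whose fixed spaces have codimension at most two.
\end{itemize}
Blum-Smith and Marques found the general statement, which is the theorem we reprove.

\begin{theorem}[\cite{BM}]\label{main}
For $G\subset S_n$, the following are equivalent:
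\begin{enumerate}
\item $\kx^G$ is Cohen-Macaulay for every field $k$;
\item $G$ is generated by transpositions, double transpositions, and 3-cycles.
\end{enumerate}
\end{theorem}

Their proof of the ``if'' direction, (2)$\Rightarrow$(1), first given in \cite{B}, passes to a Stanley-Reisner ring by results of Garsia-Stanton and Reiner. It then applies Lange's theorem \cite{La} that the quotient of Euclidean space by a finite group generated by reflections and rotations is a piecewise-linear manifold, possibly with boundary. That theorem is proved case by case from the classification of such groups \cite{LM}. Their ``only-if'' direction uses the ``if'' direction, strict henselizations, and theorems of Raynaud and of Lorenz and Pathak. Later, Campbell and Wehlau \cite{CW} gave an algorithm that finds the characteristics in which Cohen-Macaulayness fails for a given group. The top local cohomology module of the invariant ring is studied in \cite{GJS,Ma}.

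Our proof starts by computing all of the local cohomology (theorem \ref{formula}):
\[
H^i_\mm(\kx^G)\;\cong\bigoplus_{u\in\ZZ_{<0}^n/G}H^i_c(\RR^n/G_u;k).
\]
Here $G_u$ is the stabilizer of the vector $u$, and $H_c$ is cohomology with compact supports. For the ``if'' direction we show directly that condition (2) passes to each $G_u$, and that it forces the right side to vanish for $i<n$. The vanishing is an induction that removes one point at a time. For the ``only-if'' direction we exhibit a single nonzero summand.

The formula is modeled on Hochster's formula for Stanley-Reisner rings (see \cite[\S5.3]{BH}, and \cite{Ya} for a version with compact supports). It uses the barycentric subdivision that Garsia and Stanton \cite{GS} and Reiner \cite{Re} brought to this subject. The conclusions of propositions \ref{stabilizers} and \ref{vanishing} also follow from Lange's theorem; see too the last section of \cite{LM}. In the ``only-if'' direction, the choice of stabilizer is taken from \cite[\S4.2]{BM}, and related topological arguments appear in \cite{B} and \cite[\S4]{La}. What is new, to our knowledge, is the formula and the elementary proofs in \S\ref{sec:if}.

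Section \ref{sec:background} fixes notation and recalls the textbook facts we use. Section \ref{sec:formula} proves the formula, and section \ref{sec:perm} proves theorem \ref{main}. Section \ref{sec:concl} records two further consequences of the formula.

\section{Background}\label{sec:background}

Throughout, $G$ is a group of permutations of a set $X$ with $n\geq1$ elements, which indexes the variables of $\kx$. Permutations are composed from right to left. We write $G_a$ and $G_u$ for the stabilizers of a point $a\in X$ and a vector $u\in\RR^X$, and $G_Z$ for the \emph{setwise} stabilizer of $Z\subset X$. A \textbf{rotation} is a product of two distinct transpositions, that is, a 3-cycle or a double transposition. A \textbf{2-reflection} is a transposition or a rotation.

\subsection{Cohen-Macaulayness}

Put $A=\kx^G$. This is a finitely generated graded $k$-algebra of dimension $n$; let $\mm$ be its ideal generated by the elements of positive degree. The ring $A$ is Cohen-Macaulay if and only if $H^i_\mm(A)=0$ for all $i<n$. For any $A$-module $M$, the local cohomology $H^*_\mm(M)$ is the cohomology of $\check C\otimes_AM$, where $\check C$ is the \v{C}ech complex on a finite set of homogeneous generators of $\mm$. See \cite[\S\S3.5--3.6]{BH}.

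\subsection{Cohomology with compact supports}

All cohomology of spaces has coefficients in $k$. Each of our spaces is the complement of a subcomplex in a finite CW complex, and $H_c^*$ is the cohomology of that pair. For $Y'$ closed in $Y$ there is a long exact sequence
\[
\cdots\to H^i_c(Y\setminus Y')\to H^i_c(Y)\to H^i_c(Y')\to H^{i+1}_c(Y\setminus Y')\to\cdots.
\]
Call $Y$ \textbf{null} if $H^*_c(Y)=0$. By the K\"unneth formula, $Y\times[0,\infty)$ is always null, and $H_c^{i+1}(Y\times\RR)\cong H_c^i(Y)$.

\begin{lemma}\label{null}
Let $G$ be any group of permutations of $X$.
\begin{enumerate}
\item[(a)] If $P\subsetneq\RR^X$ is a $G$-stable closed convex polyhedral cone with nonempty interior, then $P/G$ is null.
\item[(b)] If $G$ contains a transposition, then $\RR^X/G$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Averaging gives a $G$-fixed interior point $\rho$ of $P$. The map $(y,\lambda)\mapsto y+\lambda\rho$ is an equivariant homeomorphism $\partial P\times[0,\infty)\to P$. Indeed, if $P$ is defined by inequalities $\ell_j\geq0$, then $\lambda$ is recovered from $z\in P$ as $\min_j\ell_j(z)/\ell_j(\rho)$. So $P/G\cong(\partial P/G)\times[0,\infty)$.

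(b) The transpositions in $G$ generate a normal subgroup $W$, which is the product of the symmetric groups on its orbits. Order each of these orbits, and let $P$ be the cone of vectors that weakly increase along each of them. Sorting identifies $\RR^X/W$ with $P$. Also $G=W\rtimes G'$, where $G'$ consists of the elements that respect the orderings. Hence $\RR^X/G\cong P/G'$, and (a) applies.
\end{proof}

\subsection{Generalities about 3-cycles}

We use two classical facts (cf.\ \cite[\S3.3]{DM}). If $B$ and $B'$ are intersecting sets, each with at least three points, then the alternating groups $\Alt(B)$ and $\Alt(B')$ generate $\Alt(B\cup B')$. If the supports of two permutations meet in exactly one point, then their commutator is a 3-cycle moving that point.

\begin{lemma}\label{threecycles}
Let $G$ be generated by rotations, and let $O$ be an orbit of $G$ on $X$. If $G$ contains a 3-cycle supported in $O$, then $\Alt(O)\subset G$. If it does not, then two rotations in $G$ that move a common point of $O$ must move a second common point.
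\end{lemma}

\begin{proof}
For the first claim, take $B\subset O$ maximal with $|B|\geq3$ and $\Alt(B)\subset G$. A rotation $t\in G$ moves at most four points, so $tB$ meets $B$. Then $\Alt(B\cup tB)\subset G$, so $tB=B$. Thus $B$ is $G$-stable and equals $O$. The second claim follows from the fact about commutators.
\end{proof}

\section{Stabilizers and the local cohomology of invariant rings}\label{sec:formula}

In this section $G$ is an arbitrary permutation group.

\begin{theorem}\label{formula}
For each $i$ there is an isomorphism of vector spaces
\[
H^i_\mm(\kx^G)\cong\bigoplus_uH^i_c(\RR^X/G_u),
\]
where $u$ runs over representatives of the $G$-orbits on $\ZZ_{<0}^X$.
\end{theorem}

\begin{proof}
For a chain $\sigma=(\emptyset=Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_i)$ of subsets of $X$, of length $i\geq 0$, put
\[
S_\sigma=\kx[x_a^{-1}:a\in Y_i].
\]
Let $C^i$ be the direct sum of the $S_\sigma$ over chains of length $i$. Define $d:C^{i-1}\to C^i$ by
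\[
(df)_\sigma=\sum_{j=1}^i(-1)^jf_{\sigma\setminus Y_j},
\]
using the inclusions $S_{\sigma\setminus Y_j}\subset S_\sigma$. The group $G$ acts on the complex $C$ by permuting chains and variables. So $D=C^G$ is a bounded complex of graded $A$-modules, with $D^0=A$. We compute its cohomology in two ways.

\emph{Step 1: $H^i(D)$ is the right side of the formula.} The complex $C$ is the direct sum of its parts $C_u$ of multidegree $u\in\ZZ^X$, and $G$ permutes these. So $D\cong\bigoplus_u(C_u)^{G_u}$, summed over orbit representatives. The space $C_u^i$ has one basis element for each chain of length $i$ such that $Y_i$ contains $\{a:u_a<0\}$.

Every point of the orthant $Q=[0,\infty)^X$ is uniquely of the form
\[
\lambda_1\mathbf{1}_{Y_1}+\dots+\lambda_i\mathbf{1}_{Y_i},\qquad\lambda_1,\dots,\lambda_i>0,
\]
for some chain $\sigma$, where $\mathbf 1_Y$ is the indicator vector of $Y$. Such a point has support $Y_i$. Thus the chains index open cells which, together with $\infty$, form a CW structure on the one-point compactification of $Q$. The face $\lambda_j=0$ of the cell $\sigma$ is the cell $\sigma\setminus Y_j$. Hence $C_u$ is the cellular cochain complex computing $H_c^*$ of the open subset
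\[
Q_u=\{y\in Q:y_a>0\text{ whenever }u_a<0\}.
\]
The group $G_u$ permutes the cells and preserves their coordinates $\lambda_j$. So $Q_u/G_u$ has one cell for each orbit of cells, and its cochain complex is $(C_u)^{G_u}$, in any characteristic.

Taking logarithms of the coordinates with $u_a<0$ identifies $Q_u$, equivariantly, with
\[
\{y\in\RR^X:y_a\geq0\text{ whenever }u_a\geq0\}.
\]
If some $u_a\geq0$, the quotient by $G_u$ is null by lemma \ref{null}(a). Otherwise it is $\RR^X/G_u$.

\emph{Step 2: $H^i(D)\cong H^i_\mm(A)$.} By step 1, $H^*(D)$ lives in negative degrees, so each of its elements is killed by a power of $\mm$. Hence $\check C^j\otimes_AH^*(D)=0$ for $j>0$. Since the $\check C^j$ are flat, the double complex $\check C\otimes_AD$ has total cohomology $H^*(D)$.

For $i>0$, the module $D^i$ is a direct sum of $A$-algebras $M=(S_\sigma)^{G_\sigma}$, where $G_\sigma$ is the stabilizer of $\sigma$. The monomial $w=\prod_{a\in Y_i}x_a$ is a unit of $M$. It is a root of $\prod_{g\in G}(T-gw)$, whose non-leading coefficients lie in $\mm$. So $\mm M=M$, and $\check C\otimes_AM$ is exact, being the \v{C}ech complex on generators of the unit ideal. Therefore the total cohomology of $\check C\otimes_AD$ is also that of $\check C\otimes_AD^0$, namely $H^*_\mm(A)$.
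\end{proof}

\begin{corollary}\label{criterion}
The ring $\kx^G$ is Cohen-Macaulay if and only if $H^i_c(\RR^X/G_u)=0$ for all $i<n$ and all $u\in\ZZ_{<0}^X$.\qed
\end{corollary}

\section{Permutation invariants}\label{sec:perm}

We now check the condition of corollary \ref{criterion}. The two directions are independent of each other.

\subsection{The \emph{if} direction}\label{sec:if}

This direction consists of two propositions.

\begin{proposition}\label{stabilizers}
If $G$ is generated by 2-reflections, then so is $G_u$ for every $u\in\RR^X$.
\end{proposition}

\begin{proposition}\label{vanishing}
If $G$ is generated by rotations, then $H^i_c(\RR^X/G)=0$ for $i\neq n$.
\end{proposition}

Granting these, let $G$ be generated by 2-reflections. Each $G_u$ either contains a transposition or is generated by rotations. By lemma \ref{null}(b) or proposition \ref{vanishing} respectively, $H_c^i(\RR^X/G_u)=0$ for $i<n$. So $\kx^G$ is Cohen-Macaulay, whatever the field $k$.

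We prove the propositions after three lemmas. Call a two-element subset $ab=\{a,b\}$ of $X$ an \textbf{edge}. Call two distinct edges $ab$ and $cd$ \textbf{partners} if $(ab)(cd)\in G$. This relation is symmetric, and two distinct partners of one edge are partners of each other. If a rotation $t$ takes $a$ to $b\neq a$, then $(ab)t$ is odd and moves at most three points, so it is a transposition. Thus $ab$ has a partner exactly when some rotation in $G$ takes $a$ to $b$.

The first lemma uses the familiar Hurwitz moves on a factorization.

\begin{lemma}\label{point}
Let $G$ be generated by rotations. Then every $G_a$ is generated by rotations, and every edge contained in an orbit of $G$ has a partner.
\end{lemma}

\begin{proof}
Let $T$ consist of the identity and the rotations in $G$, and let $K=\langle T\cap G_a\rangle$. We show that $st\in TK$ for all $s,t\in T$. This gives $G=TK$, hence $G_a=K$ and $Ga=Ta$, which are the two claims.

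Put $h=st=(sts^{-1})s$, and let $\Gamma$ be the $\langle h\rangle$-orbit of $a$. Conjugating these two factorizations by powers of $h$ shows that each $\langle h\rangle$-conjugate of $s$ or $t$ is the right-hand factor in an expression of $h$ as a product of two elements of $T$. So $h\in TK$ if $s$ or $t$ fixes a point of $\Gamma$.

Otherwise, since $t\Gamma=s^{-1}\Gamma$, both $s$ and $t$ move every point of $E=\Gamma\cup t\Gamma$. We claim that $h\in T$. If $E=\{a,b\}$ has two points, then $ta=b$ and $sb=a$, so $h=s(ab)\cdot(ab)t$ is a product of two transpositions. If $|E|\geq3$, then the support of one of $s,t$ contains that of the other. This is clear if one is a 3-cycle; if both are involutions, then $E$ is $t$-stable and so has four points. Thus $h$ is an even permutation moving at most four points, and $h\in T$.
\end{proof}

In the next two proofs, the points of $Z$ are \emph{red} and the other points of $X$ are \emph{blue}. An edge is \emph{pure} if its ends have the same color, and \emph{mixed} otherwise.

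\begin{lemma}\label{set}
If $G$ is generated by rotations, then so is $G_Z$ for every $Z\subset X$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $K$ be generated by the rotations in $G_Z$. By lemma \ref{point} and the induction hypothesis for $G_a$ acting on $X\setminus\{a\}$, we have $G_Z\cap G_a\subset K$ for every $a$.

Suppose that $g\in G_Z\setminus K$. Then, for every $a$, no element of $K$ takes $a$ to $ga$. In particular $ga\neq a$. Call the pure edges $\{a,ga\}$ the \emph{$g$-edges}. A pure partner of $\{a,ga\}$ would give a rotation in $K$ taking $a$ to $ga$, so
\begin{equation}\label{mixed}
\text{every partner of a $g$-edge is mixed.}
\end{equation}
It follows that $G$ contains no 3-cycle. For otherwise, by lemma \ref{threecycles}, $G$ contains $\Alt(O)$ for an orbit $O$ with $|O|\geq3$, and two distinct $g$-edges in $O$ would be partners. So partners are always disjoint.

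Next, \emph{every $g$-edge has at least two partners.} Let $b=ga$, and let $cd$ be a partner of $ab$. The permutation $(ab)g$ preserves colors and $cd$ is mixed, so $c$ and $d$ lie in different cycles of $(ab)g$. They therefore lie in the same cycle of $(cd)(ab)g$, which belongs to $G_a$. By lemma \ref{point}, applied to $G_a$, the edge $cd$ has a partner not containing $a$. This is a second partner of $ab$.

Now fix a $g$-edge $ab$ with partner $cd$, and put $t=(ab)(cd)$. By symmetry we may take $a,b,c$ red and $d$ blue. Let $d'=gd$, and let $ef$ be any partner of $dd'$, with $e$ red and $f$ blue. Both $t$ and $s=(dd')(ef)$ move $d$. By lemma \ref{threecycles} they move a second common point, which can only be $e$. If $e=c$, then $sts=(ab)(fd')$, contrary to \eqref{mixed}. So $e\in\{a,b\}$.

The edge $dd'$ has two partners, and these are partners of each other, hence disjoint. So they have the form $af$ and $bf'$, with $f,f'$ blue and different from $d$. Then $r=(af)(bf')$ lies in $G$, and
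\[
rtr=(ff')(cd).
\]
Thus $ff'$ and $ab$ are both partners of $cd$. This makes $ff'$ a pure partner of $ab$, contrary to \eqref{mixed}.
\end{proof}

\begin{lemma}\label{fold}
Let $G$ be generated by rotations, let $O$ be an orbit, and let $Z\subset O$ satisfy $|Z|\geq2$ and $|O\setminus Z|\geq2$. Then $G$ contains an element $(ab)(cd)$ with $a,b\in Z$ and $c,d\in X\setminus Z$.
\end{lemma}

\begin{proof}
This is clear if $\Alt(O)\subset G$. So, by lemma \ref{threecycles}, we may assume that $G$ has no 3-cycle supported in $O$. Then each edge in $O$ is disjoint from its partners.

We first find a rotation $r\in G$ that moves two points of each color. Take a mixed edge $cd$ in $O$ and a partner $ab$, and put $t=(ab)(cd)$. If $ab$ is mixed, take $r=t$. Otherwise we may assume that $a,b,c$ have one color and $d$ has the other. Choose $d'\neq d$ in $O$ with the color of $d$, choose a partner $ef$ of $dd'$, and put $s=(dd')(ef)$. By lemma \ref{threecycles}, we may assume $e\in\{a,b,c\}$. If $f$ has the color of $e$, take $r=s$. If not, take $r=sts$, whose support is obtained from $\{a,b,c,d\}$ by replacing $e$ with $f$ and $d$ with $d'$.

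If $r$ preserves colors, we are done. Otherwise, renaming points, $r=(ac)(bd)$ with $a,b$ red and $c,d$ blue. Let $ef$ be a partner of $ab$. If $e$ and $f$ are blue, we are done, so let $e$ be red. Then $r$ fixes $e$, and conjugating $(ab)(ef)$ by $r$ gives
\[
(cd)(ef')\in G,\qquad\text{where }f'=r(f).
\]
If $f\in\{c,d\}$, then $f'$ is red and this element has the required form. Otherwise $f'=f$. Then $ab$ and $cd$ are both partners of $ef$, so $(ab)(cd)\in G$.
\end{proof}

\begin{proof}[Proof of proposition \ref{stabilizers}]
Adjoin two new points $\alpha,\beta$ to $X$, and multiply each odd element of $G$ by $(\alpha\beta)$. This gives an isomorphic group in which the rotations correspond exactly to the 2-reflections of $G$. Now apply lemma \ref{set} successively to the level sets of $u$.
\end{proof}

\begin{proof}[Proof of proposition \ref{vanishing}]
We use induction on $n$. The claim is clear for the trivial group, so let $O$ be an orbit of size $m\geq2$. Let $P_j$ be the set of $y\in\RR^X$ such that the coordinates $y_a$ with $a\in O$ are all nonnegative and at least $j$ of them vanish. These are closed sets, with $P_0\supset\dots\supset P_m\supset P_{m+1}=\emptyset$. Group the points $y$ by their zero set $Z\subset O$, and take logarithms of the other coordinates in $O$. This gives
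\begin{equation}\label{strata}
(P_j\setminus P_{j+1})/G\;\cong\;\bigsqcup_Z\RR^{X\setminus Z}/G_Z,
\end{equation}
where $Z$ runs over representatives of the $G$-orbits of $j$-element subsets of $O$.

We claim that $P_2/G$ is null. For $2\leq j\leq m-2$, lemma \ref{fold} gives an element of each $G_Z$ that acts on $X\setminus Z$ as a transposition, so \eqref{strata} is null by lemma \ref{null}(b). By the long exact sequence, it remains to show that $P_\ell/G$ is null for $\ell=\max(2,m-1)$. There are two cases.
\begin{itemize}
\item Suppose $G$ contains some $(ab)(cd)$ with $a,b\in O$ and $c,d\notin O$. This element stabilizes $Z$ and acts on $X\setminus Z$ as a transposition when $Z=O$. If $m\geq3$, it does the same for $Z=O\setminus\{z\}$ with $z\in O\setminus\{a,b\}$, and this $Z$ represents the only orbit of $(m-1)$-element subsets. So \eqref{strata} is null for every $j\geq\ell$.
\item Otherwise every rotation in $G$ is supported in $O$ or in $X\setminus O$. Then $m\geq3$, and $G=G_1\times G_2$ with factors supported in these two sets. Since $G_1$ is transitive on $O$, the space $P_{m-1}/G\cong[0,\infty)\times(\RR^{X\setminus O}/G_2)$ is null.
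\end{itemize}
This proves the claim. The space $P_0/G$ is also null, by lemma \ref{null}(a). The long exact sequences, with \eqref{strata} for $j=0$ and $j=1$, now give
\[
H^i_c(\RR^X/G)\cong H^{i-1}_c(P_1/G)\cong H^{i-1}_c(\RR^{X\setminus\{a\}}/G_a)
\]
for $a\in O$. By lemma \ref{point} and induction, the last group vanishes unless $i=n$.
\end{proof}

\subsection{The \emph{only-if} direction}

The following proposition completes the proof of theorem \ref{main}.

\begin{proposition}
If $G$ is not generated by 2-reflections, then there is a prime $p$ such that $\kx^G$ is not Cohen-Macaulay for any field $k$ of characteristic $p$.
\end{proposition}

\begin{proof}
Let $N\triangleleft G$ be generated by the 2-reflections in $G$. Following \cite[\S4.2]{BM}, choose $g\in G\setminus N$ with as many cycles as possible, counting fixed points. Let $q$ be the number of its cycles. Since $g$ is neither the identity nor a 2-reflection, $q\leq n-3$.

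Choose $u\in\ZZ_{<0}^X$ whose level sets are the cycles of $g$, and put $H=G_u$ and $K=H\cap N$. The cycles of any element of $H$ refine those of $g$. By maximality, every element of $H\setminus K$ has the same orbits on $X$ as $g$. If $a$ is a point moved by $g$, it follows that $H_a\subset K$. Also $H=\langle g\rangle H_a$, because $\langle g\rangle$ is transitive on $Ha$. So $H/K$ is a nontrivial cyclic group. Let $p$ be a prime dividing its order, and let $k$ have characteristic $p$.

The fixed space $F\subset\RR^X$ of $g$ has dimension $q$. It is fixed pointwise by $H$, and it is the entire fixed space of each element of $H\setminus K$. Let $\Sigma$ be the unit sphere of $F^\perp$. Then $H/K$ acts freely on the connected space $\Sigma/K$. So $\pi_1(\Sigma/H)$ surjects onto $H/K$, and $H^1(\Sigma/H)\neq0$.

Finally, $\RR^X/H\cong\RR^q\times(F^\perp/H)$, and the one-point compactification of $F^\perp/H$ is the suspension of $\Sigma/H$. Hence
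\[
H_c^{q+2}(\RR^X/H)\cong H^2_c(F^\perp/H)\cong H^1(\Sigma/H)\neq0.
\]
Since $q+2<n$, corollary \ref{criterion} shows that $\kx^G$ is not Cohen-Macaulay.
\end{proof}

\section{Conclusion and further questions}\label{sec:concl}

Nothing in this section is needed for theorem \ref{main}.

\subsection{Individual primes; relation to previous work}

Theorem \ref{formula} holds one field at a time, so it determines the depth of $\kx^G$. The depth is the least $i$ such that $H^i_c(\RR^X/G_u)\neq0$ for some $u$. Kemper \cite{K01} gave a formula for the depth when the square of the characteristic does not divide $|G|$.

Blum-Smith and Marques ask at the end of \cite{BM} whether $\kx^G$ can be Cohen-Macaulay when the Stanley-Reisner ring $k[\Delta/G]$ is not. Here $\Delta$ is the barycentric subdivision of the simplex on $X$. The answer is no. The space $|\Delta|/G$ is contractible, so by \cite{Mu,St,Du} the ring $k[\Delta/G]$ is Cohen-Macaulay exactly when the local homology of $|\Delta|/G$ vanishes below degree $n-1$ at every point. Near the image of $y\in|\Delta|$, the space $(|\Delta|/G)\times\RR$ is homeomorphic to the cone
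\[
\{z\in\RR^X:z_a\geq0\text{ whenever }y_a=0\}/G_y
\]
near its apex. The local homology at the apex is dual to $H_c^*$ of the cone. For boundary points $y$ this is zero, by lemma \ref{null}(a). For interior points it is $H_c^*(\RR^X/G_y)$, and the groups $G_y$ that occur are exactly the groups $G_u$. So the condition is that of corollary \ref{criterion}.

\subsection{Further questions}

Our argument recovers only the cohomological content of Lange's theorem, and only for permutation groups. The bound of four on the size of the support of a rotation is used throughout \S\ref{sec:if}.

\begin{question}
Do propositions \ref{stabilizers} and \ref{vanishing} have similarly direct proofs for all finite orthogonal groups generated by reflections and rotations?
\end{question}

\end{document}
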